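\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Bone}{B_{\mathrm{one}}}
\newcommand{\Btwo}{B_{\mathrm{two}}}
\newcommand{\Vtwo}{V_{\mathrm{two}}}

\begin{document}

\title{The Optimal Storage Factor for Estimating Resemblance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and K\"onig computed the \emph{storage factor} (bits $\times$ variance) of $b$-bit minwise hashing as a function of the resemblance $R$ and the densities $r_1,r_2$ of two sets. We ask how small this factor can be for an arbitrary sketch.

When one set is sketched and the other is a query known in full, we find the optimal factor exactly, for all $R,r_1,r_2$. When both sets are sketched, we find it up to an absolute constant, again for all $R,r_1,r_2$, and we show that the two optima can differ. For sparse sets of equal size, we sketch both sets with a factor less than twice the lower bound, whereas $b$-bit minwise hashing needs more than twice the lower bound for every $b$ and every $R$. As $R\to0$, the optimal factor for such sets is $(\frac12+o(1))R\log_2(1/R)$ in both settings.
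\end{abstract}

\section{Introduction}

Let $S_1,S_2\subseteq\Omega=\{0,1,\dots,D-1\}$ have sizes $f_1,f_2$, and let $a=|S_1\cap S_2|$. Their \emph{resemblance} is
\[
R=\frac{a}{f_1+f_2-a}.
\]
Search and duplicate detection systems replace each set by a short random sketch and estimate $R$ from the sketches. With $L$ bits per set, the usual methods have mean square error about $B/L$. The constant $B$ is the \emph{storage factor}: halving it halves the space needed for a given accuracy.

\subsection{$b$-Bit Minwise Hashing}

Minwise hashing \cite{Broder} records the least element of a set under each of $k$ random permutations. Li and K\"onig \cite{LK} keep $b$ bits of each minimum. Their main theorem says that, for large $D$, two such samples agree with probability $E_b=C_{1,b}+(1-C_{2,b})R$, where $C_{1,b},C_{2,b}$ are explicit functions of the densities $r_j=f_j/D$. The resulting storage factor is
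\begin{equation}\label{eq:bbit}
B(b;R,r_1,r_2)=\frac{bE_b(1-E_b)}{(1-C_{2,b})^2},\qquad
B(b;R,0,0)=b(1-R)\Big(R+\frac1{2^b-1}\Big),
\end{equation}
the second formula being the sparse limit.

Later work improves the accuracy in parts of the range, by likelihood methods for unequal sizes \cite{LK2,Ertl}, by sketches designed for $R$ near $1$ \cite{Odd,MaxLog}, and by using the query set itself in place of its sketch \cite{Ahle}. Pagh, St\"ockel and Woodruff \cite{PSW} proved a lower bound showing that $b$-bit hashing uses the right order of space. It does not determine the storage factor.

The question is related to distributed estimation of a correlation \cite{AB,HA95,HA98,Amari}. For uniform bits with correlation $\kappa$ and $L$ bits of communication, Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS} placed the local minimax risk between $(1-|\kappa|)^2/(2L\ln2)$ and $(1-\kappa^2)^2/(2L\ln2)$. Recently, Chen, Watanabe and Yu \cite{CWY} showed that parities maximize the Fisher information when each side sends a single bit.

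\subsection{Our Main Contributions}

We call a scheme \emph{one-sided} if only $S_1$ is sketched, and \emph{two-sided} if both sets are, as in \cite{LK}.
\begin{itemize}
\item Theorem \ref{thm:one} gives the exact optimal one-sided factor for all $R,r_1,r_2$. It is also a lower bound for every two-sided scheme. The case $r_1=r_2=\frac12$ closes the gap in \cite{HLPS} for one-way protocols.
\item Theorems \ref{thm:sparse} and \ref{thm:two} treat sparse sets of equal size. We give a two-sided scheme that beats (\ref{eq:bbit}) for every $b$ and $R$, is within a factor $2$ of optimal, and is asymptotically optimal as $R\to0$. At $R=0.5$ the best factor in (\ref{eq:bbit}) is $0.75$, our two-sided factor is $0.503$, and the one-sided optimum is $0.281$.
\item Theorem \ref{thm:general} determines the two-sided optimum up to an absolute constant for all $R,r_1,r_2$, and shows that this constant cannot be $1$.
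\end{itemize}
We do not determine the exact two-sided constant in general.

The main new ingredient is a sharp bound on Fisher information (Lemma \ref{lem:fisher}). Its proof combines the telescoping identity of Csisz\'ar and K\"orner \cite{CK} with a martingale that stands in for the score. The latter device was suggested by thermodynamic uncertainty relations \cite{BS,DS}. Our constructions adapt known coding ideas, which we credit where they are used.

\section{The Fundamental Results}

Fix densities $r_1,r_2$ and a target resemblance $R$. Put $s=R(r_1+r_2)/(1+R)$, the corresponding value of $a/D$. We always assume that
\[
P_{11}=s,\quad P_{10}=r_1-s,\quad P_{01}=r_2-s,\quad P_{00}=1-r_1-r_2+s
\]
are positive. A one-sided scheme maps $S_1$ to $L$ bits, and its estimator sees these bits and $S_2$. A two-sided scheme maps each set separately to $L$ bits, and its estimator sees only the two sketches. Schemes may use shared randomness. They may depend on $D,r_1,r_2$ and the target, just as the best $b$ in (\ref{eq:bbit}) does.

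Let $\mathcal E(L,D,\delta)$ be the least possible worst-case mean square error of a one-sided scheme, over pairs of sets with $f_j=\lfloor r_jD\rfloor$ and resemblance within $\delta$ of $R$. Define
\[
\Bone(R,r_1,r_2)=\lim_{\delta\to0}\ \limsup_{L\to\infty,\ D/L\to\infty}L\,\mathcal E(L,D,\delta),
\]
and define $\Btwo$ in the same way. All our lower bounds also hold with $\liminf$.

Let $d(p\|r)=p\log_2\frac pr+(1-p)\log_2\frac{1-p}{1-r}$. The densities of $S_2$ inside and outside $S_1$ are $w_1=s/r_1$ and $w_0=(r_2-s)/(1-r_1)$. For $p\in[0,1]$ put
\begin{align*}
q(p)&=pw_1+(1-p)w_0, & v(p)&=pw_1(1-w_1)+(1-p)w_0(1-w_0),\\
g(p)&=\frac{p-r_1}{r_1(1-r_1)}, & c(p)&=d(p\|r_1)-d(q(p)\|r_2).
\end{align*}

\begin{theorem}\label{thm:one}
For all $R,r_1,r_2$,
\begin{equation}\label{eq:main}
\Bone(R,r_1,r_2)=\frac{(1+R)^4}{(r_1+r_2)^2}\,V,\qquad\text{where}\quad
V=\inf_{p\in[0,1],\ p\ne r_1}\frac{v(p)\,c(p)}{g(p)^2}.
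\end{equation}
\textbf{Proof}: See Appendix \ref{app:one}. $\Box$
\end{theorem}

The prefactor is $(dR/ds)^2$, so $V$ is the optimal factor for estimating $s$.

For example, let $r_1=r_2=\frac12$ and $\kappa=4s-1$. Then $c(\frac{1+u}2)=\psi(u^2)-\psi(\kappa^2u^2)$, where
\begin{equation}\label{eq:psi}
\psi(\lambda)=d\Big(\frac{1+\sqrt\lambda}2\,\Big\|\,\frac12\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{\lambda^j}{2j(2j-1)}.
\end{equation}
The infimum is approached as $u\to0$, and the factor for estimating $\kappa$ is $16V=(1-\kappa^2)^2/(2\ln2)$. Our lower bound is first proved for independent pairs of bits, in (\ref{eq:vt}). Hence the upper bound of \cite{HLPS} is tight among one-way protocols, on shrinking windows much wider than $L^{-1/2}$.

\subsection{The Optimal Estimator}\label{sec:est}

The optimum is approached by a $b$-bit minwise hash of \emph{tuples}. Fix a rational $p\in(0,1)$ with $p\ne r_1$, a large $m$ with $pm$ an integer, and small $\eta,\gamma>0$. The shared randomness is a sequence $C_0,C_1,\dots$ of independent uniform elements of $\Omega^m$. Let $n_j(t)$ count the entries of $C_t$ that lie in $S_j$.

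A sample consists of the lowest $b=\lceil m(c(p)+3\eta)\rceil$ bits of
\[
z=\min\{t:\ n_1(t)=pm\}.
\]
Given $S_2$, let $\hat z$ be the least $t<t_{\max}=\lceil2^{m(d(p\|r_1)+\eta)}\rceil$ that has these lowest bits and satisfies $|n_2(t)/m-q(p)|\le\gamma$. Put $\hat z=0$ if there is none. Since $q(p)=r_2+(s-r_1r_2)g(p)$, we estimate
\begin{equation}\label{eq:est}
\hat s=r_1r_2+\frac{n_2(\hat z)/m-r_2}{g(p)},
\end{equation}
using the exact densities $f_j/D$ in this formula. We average $\hat s$ over $k$ independent samples, clip it to the window around the target, and return $\hat R=\hat s/(r_1+r_2-\hat s)$. This is a quantize-and-bin scheme in the sense of \cite{WZ,HA95}. The idea of sending the index of a rare sample is from \cite{HS}, and that of shortening the index with side information is from \cite{HLPS}.

Tuning to a target need not spoil other values of $R$. Spend $\epsilon L$ further bits on a pilot estimate, from minwise hashes rehashed to one bit, and return the pilot whenever it is farther than $\delta/2$ from the target. By Hoeffding's inequality, the mean square error is then $O(1/L)$ for every resemblance, and the factor within $\delta/4$ of the target grows only by $1+\epsilon$. The same remark applies to our two-sided schemes.

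\subsection{The Variance-Space Trade-off}

In applications the sets are usually sparse. For sets of equal size, let $\rho=a/f_1=2R/(1+R)$.

\begin{theorem}\label{thm:sparse}
For $0<R<1$, the limit $B_0(R)=\lim_{r\to0}\Bone(R,r,r)$ equals
\[
B_0(R)=\frac{(1-R^2)^2}{4\ln2}\,W(\rho),\qquad
W(\rho)=\inf_{x>-1}\ \frac{1+\rho+\rho x}{1-\rho}\int_\rho^1\frac{\ln(1+ux)}x\,du .
\]
The function $W$ is nondecreasing, and
\begin{equation}\label{eq:W}
W_0(\rho):=\rho\Big(1+\frac{1+\rho^2}{1-\rho^2}\ln\frac1\rho\Big)\ \le\ W(\rho)\ \le\ \frac{(1+\rho)^2}2 .
\end{equation}
Moreover, $B(b;R,0,0)>2B_0(R)$ for every $b\ge1$.

\noindent\textbf{Proof}: See Appendix \ref{app:sparse}. $\Box$
\end{theorem}

In particular $B_0(R)\sim2(1-R)^2/\ln2$ as $R\to1$, while (\ref{eq:bbit}) is of order $1-R$.

\section{Sketching Both Sets}

Take a random subset of $\Omega$ and record one bit about $S$: either whether $S$ meets it, as in linear counting \cite{Whang}, or the parity of the intersection, as in \cite{KOR,Odd}. Repeating this gives one string of bits for each set. The two strings are correlated, so it suffices to store a short hash of each, by the methods of Slepian and Wolf \cite{SW} or K\"orner and Marton \cite{KM}. With the right choices, this comes within a factor $2$ of the lower bound.

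\begin{theorem}\label{thm:two}
There is an explicit $\bar B(R)$, given by (\ref{eq:Bbar}), with $\Btwo(R,r,r)\le\bar B(R)$ for all $r$. The schemes apply the same map to both sets. For all $0<R<1$ and $b\ge1$,
\[
B_0(R)\ \le\ \liminf_{r\to0}\Btwo(R,r,r)\ \le\ \bar B(R)\ <\ 2B_0(R)\ <\ B(b;R,0,0).
\]
As $R\to0$, we have $\bar B(R)\sim B_0(R)\sim\frac12R\log_2(1/R)$.

\noindent\textbf{Proof}: See Appendix \ref{app:two}. $\Box$
\end{theorem}

Table \ref{tab:values} evaluates the formulas. Near $R=1$ the natural comparison is with uncompressed parity bits, which underlie both the XOR device of \cite{LK} and odd sketches \cite{Odd}. Their best factor is about $6.18(1-R)^2$. Ours is at most $4.92(1-R)^2$, and the lower bound is about $2.89(1-R)^2$.

\begin{table}[h]
\centering
\caption{Storage factors for sparse sets of equal size, rounded. The two-sided row uses the parameters in the proof of Theorem \ref{thm:two}.}\label{tab:values}
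\medskip
\begin{tabular}{lccccc}
\hline\hline
$R$ & 0.1 & 0.3 & 0.5 & 0.7 & 0.9\\\hline
$b$-bit minwise hashing, best integer $b$ & 0.595 & 0.887 & 0.750 & 0.510 & 0.190\\
Our two-sided scheme & 0.328 & 0.581 & 0.503 & 0.291 & 0.044\\
One-sided optimum $B_0$ & 0.196 & 0.313 & 0.281 & 0.156 & 0.025\\
\hline\hline
\end{tabular}
\end{table}

\section{Discussion: The Cost of Sketching the Query}

An estimator that knows one of the sets can compute its sketch. Therefore $\Btwo\ge B_{\max}$, where
\[
B_{\max}=\max\{\Bone(R,r_1,r_2),\ \Bone(R,r_2,r_1)\}.
\]
One might hope for equality. The next theorem shows that the bound always has the right order and is asymptotically exact for very unequal sets, but that equality fails in general.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that $B_{\max}\le\Btwo\le CB_{\max}$ for all $R,r_1,r_2$.
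\item[(b)] If $r_2\to0$ while $r_1$ and the containment $s/r_2\in(0,1)$ stay fixed, then $\Btwo/\Bone\to1$.
\item[(c)] If $r_1=r_2=\frac12$ and $R=\frac13$, then $1.3\le\Btwo/\Bone\le2\ln2<1.39$.
\end{enumerate}
\textbf{Proof}: See Appendix \ref{app:general}. $\Box$
\end{theorem}

\section{Conclusion}

Formula (\ref{eq:main}) is the exact storage factor for comparing a sketch with a known query, and it gives the two-sided factor up to a constant. For sparse sets of equal size, $b$-bit minwise hashing can be improved at every resemblance, and less than a factor $2$ remains to be gained beyond Theorem \ref{thm:two}. The exact value of $\Btwo$ is open. Our results are asymptotic and use fully random hash functions, and our decoders search exhaustively. Fast versions would be needed for practical use.

\appendix

\section{Proof of Theorem \ref{thm:one}}\label{app:one}

We have $c(r_1)=c'(r_1)=0$. The identity $q(1-q)=v+(w_1-w_0)^2p(1-p)$ and Taylor's formula give
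\begin{equation}\label{eq:taylor}
c''(p)=\frac{v(p)}{p(1-p)\,q(p)(1-q(p))\ln2},\qquad
\frac{c(p)}{(p-r_1)^2}=\int_0^1(1-u)\,c''\big(r_1+u(p-r_1)\big)\,du .
\end{equation}
So $vc/g^2$ extends to a positive continuous function of $p\in[0,1]$ and $s$. Hence $V=V(s)$ is positive and continuous.

\subsection{The Fisher Information of a Sketch}

\begin{lemma}\label{lem:fisher}
Let $(X_i,Y_i)$, $1\le i\le n$, be independent pairs of bits with law $(P_{xy})$, where $s$ varies and $r_1,r_2$ are fixed. Let $M$ be any function of $X$. For each $s$ there is a random variable $\Lambda$ with
\[
\E\Lambda=0,\qquad \E\Lambda^2\le\frac{H(M\mid Y)}{V(s)},\qquad \frac{d}{ds}\E T=\E[T\Lambda]
\]
for every real function $T$ of $(M,Y)$. Entropy is measured in bits.
\end{lemma}

\noindent\textbf{Proof}: Define
\[
Q_i=(M,Y_{<i},X_{>i}),\qquad p_i=\Prb(X_i=1\mid Q_i),\qquad
\Lambda_i=\frac{g(p_i)}{v(p_i)}\,(Y_i-w_{X_i}),\qquad \Lambda=\sum_i\Lambda_i .
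\]
Given $(X,Y_{<i})$, the bit $Y_i$ has mean $w_{X_i}$ and $p_i$ is determined. Thus the $\Lambda_i$ are martingale differences. Also $\Prb(Y_i=1\mid Q_i)=q(p_i)$ and $\E[(Y_i-w_{X_i})^2\mid Q_i]=v(p_i)$. Therefore $\E\Lambda=0$ and
\[
\E\Lambda^2=\sum_i\E\,\frac{g(p_i)^2}{v(p_i)}\le\frac1V\sum_i\E\,c(p_i)
=\frac1V\sum_i\big[I(Q_i;X_i)-I(Q_i;Y_i)\big].
\]
Put $H_i=H(M,Y_{\le i},X_{>i})$. Then $H_i-H_{i-1}=H(Y_i\mid Q_i)-H(X_i\mid Q_i)$, with $H_0=H(X)$ and $H_n=H(M,Y)$. So
\begin{equation}\label{eq:tele}
\sum_i\big[I(Q_i;X_i)-I(Q_i;Y_i)\big]=H(X)-H(Y)+H_n-H_0=H(M\mid Y).
\end{equation}

For the derivative, give coordinate $i$ its own parameter $s_i$, so that $d/ds=\sum_i\partial/\partial s_i$. Given $(X,Y_{\le i})$, the law of $Y_{>i}$ depends only on $X_{>i}$ and $s_{>i}$. Hence
\[
\E[T\mid X,Y_{\le i}]=A_i(Q_i)+\Delta_i(Q_i)\,Y_i
\]
for functions $A_i,\Delta_i$ that do not depend on $s_i$. The law of $(Q_i,X_i)$ does not depend on $s_i$ either. Since $\partial q(p)/\partial s=g(p)$, we get $\partial\E T/\partial s_i=\E[\Delta_i\,g(p_i)]$. On the other hand,
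\[
\E[T\Lambda_i]=\E\Big[\Delta_i\,\frac{g(p_i)}{v(p_i)}\,w_{X_i}(1-w_{X_i})\Big]=\E[\Delta_i\,g(p_i)].
\]
Summing over $i$ proves the lemma. $\Box$

\subsection{The Lower Bound}\label{app:lower}

We first apply the argument of van Trees \cite{VT}. Let $M$ have $L$ bits. Draw the parameter $s'$ from the density $\omega(s')=\theta^{-1}\cos^2(\pi(s'-s)/(2\theta))$ on $[s-\theta,s+\theta]$, for which $\int\omega'^2/\omega=\pi^2/\theta^2$. Integrating the derivative of $\omega(s')(\E_{s'}T-s')$ gives $\E[(T-s')(\Lambda+\omega'/\omega)]=1$. By Cauchy--Schwarz and Lemma \ref{lem:fisher},
\begin{equation}\label{eq:vt}
\E(T-s')^2\ \ge\ \Big(\frac{L}{\min_{|s'-s|\le\theta}V(s')}+\frac{\pi^2}{\theta^2}\Big)^{-1}.
\end{equation}
Conditioning on the randomness extends this to randomized schemes.

Next we pass to sets of prescribed sizes. Let $G=\lceil D^{2/3}\rceil$ and $n=D-G$, and view $X,Y$ as subsets of the first $n$ points. Form $S_1$ by adding to $X$ the first $f_1-|X|$ of the remaining $G$ points. If this is impossible, let $S_1$ be a fixed set of size $f_1$. Form $S_2$ from $Y$ in the same way.

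Take $\theta$ small compared with $\delta$. By Hoeffding's inequality, outside an event of probability $e^{-\Omega(D^{1/3})}$, both paddings are possible and the resemblance is within $\delta$ of $R$. Moreover $a-ns'-\min(r_1,r_2)G$ has mean square $O(D)$.

Given a scheme with worst-case error $\mathcal E$, clip its output to the window, convert it to an estimate $\hat a$ of $a$, and put $T=(\hat a-\min(r_1,r_2)G)/n$. Then
\[
\sqrt{\E(T-s')^2}\le\Big(\frac{r_1+r_2}{(1+R)^2}+O(\delta)+o(1)\Big)\sqrt{\mathcal E}+O(D^{-1/2}).
\]
Multiply by $\sqrt L$ and compare with (\ref{eq:vt}). Letting $L\to\infty$ with $D/L\to\infty$, and then $\delta\to0$, gives the lower bound in (\ref{eq:main}).

\subsection{The Upper Bound}\label{app:upper}

Fix $p$ and $\eta$ in the scheme of Section \ref{sec:est}. We allow any $D$ and any pair of sets whose parameters $(r_1',r_2',s')$ are close to $(r_1,r_2,s)$, with $r_1',r_2'$ known to the estimator. Primes denote quantities computed from these parameters. Choose $\gamma$, and then the neighborhood, so small that $r_1'$ stays away from $p$ and
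\[
d(x\|r_2')\ge d(q\|r_2)-\eta\ \text{ for }|x-q|\le\gamma,\qquad
d(p\|r_1')\le d(p\|r_1)+\frac\eta2,\qquad |q'-q|\le\frac\gamma2,
\]
where $q=q(p)$.

The count $n_2(z)$ is a sum of independent $\mathrm{Bin}(pm,w_1')$ and $\mathrm{Bin}((1-p)m,w_0')$ variables. So (\ref{eq:est}), with $z$ in place of $\hat z$, is exactly unbiased for $s'$ and has variance $v'/(mg'^2)$.

Recall that $\Prb(\mathrm{Bin}(m,r)=xm)$ lies between $2^{-md(x\|r)}/(m+1)$ and $2^{-md(x\|r)}$. There are three ways to have $\hat z\ne z$.
\begin{enumerate}
\item $z\ge t_{\max}$. This has probability at most $\exp(-2^{m\eta/2}/(m+1))$.
\item $|n_2(z)/m-q|>\gamma$. This has probability at most $2e^{-m\gamma^2/2}$.
\item $z<t_{\max}$, but some $t<z$ with the same lowest bits passes the test. There are at most $t_{\max}2^{-b}$ such $t$. Given $z$, each such $C_t$ is conditioned only on $n_1(t)\ne pm$, an event of probability at least $\frac12$ for large $m$. The total probability is therefore at most
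\[
t_{\max}2^{-b}\cdot2(m+1)2^{-m(d(q\|r_2)-\eta)}\le4(m+1)2^{-m\eta}.
\]
\end{enumerate}
The estimate is bounded. Thus the average of $k$ samples has mean square error at most $v'/(kmg'^2)+ke^{-\Omega(m)}$, using $L=kb$ bits. Take $k=1$, or any $k=e^{o(m)}$, and let $m\to\infty$. The factor for estimating $s'$ is at most $(c(p)+3\eta)v'/g'^2$. Now shrink the neighborhood, let $\eta\to0$, optimize over $p$, and multiply by $(dR/ds)^2$. This proves Theorem \ref{thm:one}.

\section{Proof of Theorem \ref{thm:sparse}}\label{app:sparse}

Let $r_1=r_2=r<\rho$, $p=r(1+x)$ and $\kappa=(\rho-r)/(1-r)\in(0,\rho)$. Then $q=r(1+\kappa x)$, $g=x/(1-r)$, $w_0=O(r)$, and
\begin{align*}
v&=r(1-\rho)\Big[\rho(1+x)+\frac{(1-p)(1-w_0)}{1-r}\Big],\\
c\ln2&=r\int_\kappa^1\Big[x\ln(1+ux)-x\ln\Big(1-\frac{urx}{1-r}\Big)\Big]du .
\end{align*}
Fixing $x$ and letting $r\to0$ gives $\limsup V/r^2\le(1-\rho)^2W/\ln2$. The bracket in $v$ is at least $(1-w_0)(1-r/\rho)(1+\rho+\rho x)$. Both terms in the integrand are nonnegative, so $c\ln2\ge r\int_\rho^1x\ln(1+ux)\,du$. These bounds are uniform in $x$ and give the matching $\liminf$. Since $1-\rho=(1-R)/(1+R)$, the formula for $B_0$ follows.

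For each $x>-1$, the function $\ln(1+ux)/x$ is positive and increasing in $u$. So its average over $[\rho,1]$ increases with $\rho$, as does $1+\rho+\rho x$. Hence $W$ is nondecreasing. Letting $x\to0$ gives the upper bound in (\ref{eq:W}).

For the lower bound we use
\begin{equation}\label{eq:elem}
(A+y)\,\mu\ge2+\ln A\qquad\text{for }A,y>0,\quad\text{where }\mu=\frac{\ln y}{y-1}.
\end{equation}
Indeed, for $t$ uniform between $1$ and $y$, Jensen's inequality gives $y\mu-1=\E\ln t\ge-\ln\E(1/t)=-\ln\mu$. Adding $A\mu\ge1+\ln(A\mu)$ proves (\ref{eq:elem}). With $y=1+ux$ and $A=u(1+\rho)/\rho-1$, it reads
\[
(1+\rho+\rho x)\frac{\ln(1+ux)}x\ge\rho\,(2+\ln A).
\]
If $u$ is uniform on $[\rho,1]$, then $A$ is uniform on $[\rho,1/\rho]$ and $\E\ln A=\frac{1+\rho^2}{1-\rho^2}\ln\frac1\rho-1$. Thus $W\ge W_0$.

Finally, let $z=2^b-1$ and $x=2z/(1+\rho)$. By concavity, the average of $\ln(1+ux)$ is at most $b\ln2$. So $W\le\big(\rho+\frac{(1+\rho)^2}{2z}\big)b\ln2$, that is,
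\[
2B_0(R)\le b(1-R)\Big[R(1-R^2)+\frac{(1-R)(1+3R)^2}{4z}\Big].
\]
Since $(1-R)(1+3R)^2\le256/81<4$, this is less than $B(b;R,0,0)$.

\section{Proof of Theorem \ref{thm:two}}\label{app:two}

\subsection{Compressing the Samples}

Consider $k$ independent copies of a pair $(\xi_1,\xi_2)$ over a fixed finite alphabet, where $\xi_j$ is computed from $S_j$ and the shared randomness. Suppose the law of the pair depends continuously on the parameters of the sets. Entropies are evaluated at the target. The following facts are due to \cite{KM,SW}. We include the argument because we use one map for both sets.

\begin{lemma}\label{lem:code}
For $\eta>0$ and a small enough window, the following hold with failure probability $e^{-\Omega(k)}$.
\begin{enumerate}
\item[(i)] If the alphabet is a prime field, all the differences $\xi_2-\xi_1$ can be recovered from $k(H(\xi_2-\xi_1)+\eta)$ bits per set.
\item[(ii)] If $H(\xi_1)=H(\xi_2)$ and $\Prb(\xi_1\ne\xi_2)>0$, both strings can be recovered from $k(\frac12H(\xi_1,\xi_2)+\eta)$ bits per set.
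\end{enumerate}
\end{lemma}

\noindent\textbf{Proof}: Call a string, or a pair of strings, typical if its empirical law is close to the target law. The true one is typical except with probability $e^{-\Omega(k)}$. The decoder looks for a typical candidate consistent with the sketches, which have $L$ bits each.

For (i), apply a random linear map. There are at most $2^{k(H(\xi_2-\xi_1)+\eta/2)}$ typical differences, and each wrong one is consistent with probability $2^{-L}$.

For (ii), apply a random function to the strings $x\ne y$. There are at most $2^{k(H(\xi_1,\xi_2)+\eta)}$ typical pairs $(x',y')$. A wrong one is consistent with probability $2^{-2L}$, unless $x'=x$, or $y'=y$, or $(x',y')=(y,x)$. There are $O(2^{k(H(\xi_2|\xi_1)+\eta/2)})$ such exceptions, each consistent with probability $2^{-L}$. Since $H(\xi_2|\xi_1)\le\frac12H(\xi_1,\xi_2)$, a union bound finishes the proof. $\Box$

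\medskip
Suppose a statistic of one sample can be recovered at a cost of $H$ bits per sample, has variance $\sigma^2$, and has a mean $\tau$ with derivative $\tau'\ne0$ in the parameter. Averaging, clipping and inverting $\tau$ estimates the parameter with factor
\begin{equation}\label{eq:delta}
H\sigma^2/\tau'^2 .
\end{equation}

\subsection{Three Kinds of Samples}

Let $f_1=f_2=f$, and let $h_e$ be the binary entropy in nats. We write the factor for estimating $\rho$ as $(1-\rho)^2U/\ln2$. The factor for $R$ is then $(1-R^2)^2U/(4\ln2)$.

\emph{Parity bits.} Select each point with probability $(1-e^{-\lambda/f})/2$, and record the parity of the number of selected points of $S_j$. The bits differ with probability $\tau=(1-e^{-2\lambda(1-\rho)})/2$. Choose $\lambda$ so that $\tau=1/5$. Lemma \ref{lem:code}(i) gives
\[
U_1=h_e(\tau)\,\frac{4\tau(1-\tau)}{(1-2\tau)^2\ln^2(1-2\tau)}<3.41 .
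\]

\emph{Balanced hit bits.} Select each point with probability $1-e^{-\lambda/f}$, and record whether $S_j$ contains a selected point. For $\lambda=\ln2$, the bits differ with probability $1-e^{-t}$, where $t=(1-\rho)\ln2$. Lemma \ref{lem:code}(i) gives
\[
U_2(\rho)=h_e(1-e^{-t})\,\frac{e^t-1}{t^2}.
\]

\emph{General hit bits.} For general $\lambda$, put
\[
y=\lambda(1-\rho),\qquad x=\frac{y\rho}{1-\rho},\qquad \alpha=e^y-1,\qquad \beta=\alpha^2+e^{2y}(e^x-1).
\]
The outcomes $00,01,10,11$ have probabilities $(\pi_{ij})=(1,\alpha,\alpha,\beta)/Z$, where $Z=1+2\alpha+\beta=e^{2y+x}$. At fixed $\lambda$, their derivatives in $\rho$ are $(-1)^{i+j}\lambda/Z$. Use the statistic $(-1)^{i+j}/\pi_{ij}$, with $\pi_{ij}$ frozen at the target. It has $\sigma^2=\sum1/\pi_{ij}$ and $\tau'=\lambda\sigma^2/Z$. Lemma \ref{lem:code}(ii) gives
\[
U_3(\rho,y)=\frac{\Phi}{2y^2(1+2/\alpha+1/\beta)},\qquad \Phi=Z\ln Z-2\alpha\ln\alpha-\beta\ln\beta .
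\]

None of these laws depends on $D$. So $\Btwo(R,r,r)$ is at most
\begin{equation}\label{eq:Bbar}
\bar B(R)=\frac{(1-R^2)^2}{4\ln2}\,\min\Big\{U_1,\ U_2(\rho),\ \inf_{y>0}U_3(\rho,y)\Big\}.
\end{equation}

Put $\ell=\ln(1/\rho)$, so that $W_0=\rho(1+\ell\coth\ell)$. Take $y=\theta\rho$ and let $\rho\to0$. Then $\alpha\sim\theta\rho$, $\beta\sim\theta(1+\theta)\rho^2$ and $\Phi\sim2\theta\rho\ell$, so $U_3\sim(1+\theta)\rho\ell$. Here $\theta>0$ is arbitrary, $W_0\sim\rho\ell$, and $B_0\le\bar B$. The statement about $R\to0$ follows.

\subsection{The Factor Two}

It remains to show that the minimum in (\ref{eq:Bbar}) is less than $2W(\rho)$. Note that $W_0/\rho$ decreases to $2$ as $\rho$ increases to $1$.

\emph{Case $\rho\ge6/7$.} Here $U_1<24/7\le4\rho\le2W_0$.

\emph{Case $1/2\le\rho\le6/7$.} Let $\zeta=\sinh(t/2)/(t/2)$. Since $t\le\frac12\ln2$, we have $1\le\zeta^2\le1.0101$, and
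\[
U_2=\zeta e^{-t/2}+\zeta^2\Big(\frac t2+\ln\frac1{t\zeta}\Big)
\le\zeta^2\Big(1+\frac{t^2}8+\ln\frac1t\Big)
\le1.0101\Big(1.3816+\ln\frac1{1-\rho}\Big).
\]
The last function is convex. At $\rho=0.5$, $0.56$ and $6/7$ it is below $2.1$, $2.23$ and $3.37$. So it is below $4.2\rho$ on $[0.5,0.56]$ and below $4\rho$ on $[0.56,6/7]$. This suffices, because $2W_0(0.56)/0.56>4.2$.

\emph{Case $0.3\le\rho\le1/2$.} For fixed $y$, the value $U_3$ increases with $\beta$, because $\partial\Phi/\partial\beta=\ln(Z/\beta)>0$. Hence it increases with $\rho$. As $W$ is nondecreasing, an interval $[\rho_-,\rho_+]$ is covered once $U_3(\rho_+,\rho_+/4)<2W_0(\rho_-)$. In the following evaluations, $U_3$ is rounded up and $2W_0$ is rounded down.
\begin{center}\small
\begin{tabular}{lccccccccc}
\hline
$\rho_+$ & .500 & .485 & .467 & .446 & .423 & .398 & .371 & .343 & .315\\
$\rho_-$ & .485 & .467 & .446 & .423 & .398 & .371 & .343 & .315 & .300\\\hline
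$U_3(\rho_+,\rho_+/4)$ & 2.098 & 2.037 & 1.966 & 1.885 & 1.799 & 1.707 & 1.609 & 1.509 & 1.410\\
$2W_0(\rho_-)$ & 2.103 & 2.041 & 1.969 & 1.891 & 1.805 & 1.712 & 1.615 & 1.518 & 1.465\\\hline
\end{tabular}
\end{center}

\emph{Case $\rho\le0.3$.} Take $y=\rho/4$. From $e^u-1\le u/(1-u/2)$ and $e^{2y}\le1/(1-2y)$ we get $1+2/\alpha\ge8/\rho$ and
\[
\frac{16\beta}{\rho^2}\le\frac1{1-\frac\rho4}+\frac4{(1-\frac\rho2)(1-\rho-\frac{\rho^2}8)}
\le\frac1{1-\frac\rho4}+\frac4{(1-\frac\rho4)(1-\frac{5\rho}4)}=\frac5{1-\frac{5\rho}4}.
\]
Hence $U_3\le2\Phi/(0.8+\rho)$ and $\beta\le\rho^2/2$. Also $\alpha\le0.26\rho$. The function $Z\ln Z/\rho$ is a power series in $\rho$ with nonnegative coefficients, so it lies below its chord on $[0,0.3]$, and thus below $0.5+0.762\rho$. Since $-u\ln u$ increases on $(0,1/e)$,
\[
\Phi/\rho\le1.201+1.11\rho+(0.52+\rho)\ell .
\]
On the other hand, $W_0/\rho\ge1+(1+2\rho^2)\ell$. So $U_3<2W_0$ follows from
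\[
\ell\,(0.28+1.6\rho^2+2\rho^3)>0.401+0.11\rho .
\]
For $\rho\le0.2$, the left side exceeds $1.6\cdot0.28=0.448$. For $0.2\le\rho\le0.3$, it exceeds $1.2(0.28+0.4\rho)$. Both bounds suffice, and Theorem \ref{thm:two} is proved.

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

Let $\Vtwo=\Btwo/(dR/ds)^2$ be the two-sided factor for estimating $s$. Complementing either set changes neither $V$ nor $\Vtwo$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants.

\subsection{Part (a)}

By complementing and exchanging the sets, assume $r_2\le r_1\le\frac12$. We show $\Vtwo\lesssim V$.

\emph{First scheme.} Here $P_{01}\le P_{10}$. Let $m=\max\{1,\lfloor1/(4P_{10})\rfloor\}$. Let $\xi_j$ count the entries of a random $m$-tuple that lie in $S_j$, viewed in a prime field of size greater than $2m$. The difference $\Delta=\xi_2-\xi_1$ has $\E|\Delta|\le2$, so $H(\Delta)\lesssim1$. The event $\Delta>0$ has probability $\tau\le mP_{01}$. If $\Delta'$ is the difference for an $(m-1)$-tuple, then
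\[
-d\tau/ds=m\big[\Prb(\Delta'=0)-\Prb(\Delta'=1)\big]\ge m\big(\tfrac12-\tfrac14\big).
\]
Lemma \ref{lem:code}(i) and (\ref{eq:delta}) give $\Vtwo\lesssim P_{01}/m\lesssim P_{10}P_{01}$. This conclusion is symmetric in the two sets and did not use $r_j\le\frac12$. Complementing $S_2$ therefore also gives $\Vtwo\lesssim sP_{00}$.

\emph{Second scheme.} Suppose $s<r_2/2$. Put $\lambda=\max\{r_1,s/r_2\}\le\frac12$ and $m=\lfloor\lambda/r_1\rfloor$. Record whether a random $m$-tuple meets $S_j$. Ordinary entropy coding costs $O(\lambda\ln(1/\lambda))$ bits per sample. Both sets are met with probability $\tau\le ms+m(m-1)r_1r_2\le2ms$. Also $d\tau/ds=mP_{00}^{m-1}\ge m/e$, because $P_{00}\ge1-2r_1\ge1-1/m$. Thus $\Vtwo\lesssim r_1s\ln(1/\lambda)$.

\emph{Matching lower bounds.} Let $\mu=\min\{1-w_1,1-w_0\}=\min\{P_{10}/r_1,\ P_{00}/(1-r_1)\}$. Then $v\ge\mu q$, so $c''(p)\ge\mu/p$. Write $p=\varphi r_1$ and restrict the integral in (\ref{eq:taylor}) to $u\le\frac12$. This gives
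\begin{equation}\label{eq:crude}
V\gtrsim r_1\,\mu\inf_{0<\varphi\le1/r_1}v(\varphi r_1)\,\frac{\ln(1+\varphi/2)}\varphi .
\end{equation}
\begin{enumerate}
\item Suppose $s\ge r_2/2$. Then $P_{00}\ge\frac14$, so $\mu\gtrsim P_{10}/r_1$. Also $sP_{10}/r_1\ge\frac12\min\{s,P_{10}\}\ge\frac12P_{01}$. Hence $v\ge P_{01}(\frac\varphi2+\frac{1-p}4)\gtrsim P_{01}(1+\varphi)$, and $V\gtrsim P_{10}P_{01}$.
\item Suppose $s<r_2/2$ and $P_{00}\ge\frac18$. Then $\mu\ge\frac18$ and $v\gtrsim q\ge\varphi s+(1-p)r_2/2$. If $\varphi\ge1/(2\lambda)$, use $v\gtrsim\varphi s$. Otherwise $p<\frac12$; use $v\gtrsim r_2\ge s/\lambda$ and the fact that $\ln(1+\varphi/2)/\varphi$ decreases. Either way, $V\gtrsim r_1s\ln(1+\frac1{4\lambda})\gtrsim r_1s\ln(1/\lambda)$.
\item Suppose $s<r_2/2$ and $P_{00}<\frac18$. Then $r_1,r_2\ge\frac38$ and $\mu\gtrsim P_{00}\ge s$. Both $w_1(1-w_1)$ and $w_0(1-w_0)$ are $\gtrsim s$, and $\varphi\le\frac83$. So $V\gtrsim sP_{00}$.
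\end{enumerate}
Each case matches one of the upper bounds.

\subsection{Part (b)}

Let $h$ be the binary entropy in bits, and draw $n=\lfloor L/(2h(r_2))\rfloor$ independent uniform points. Except with probability $e^{-\Omega(L)}$, the list of positions that fall in $S_2$ can be stored in $L$ bits, and the sample proportions are close to $(r_1,r_2,s)$. Treat the $n$ positions as a new universe. For $S_1$, store its size there, in $O(\log L)$ bits, together with the sketch of Appendix \ref{app:upper}.

The proportion of sampled points in $S_1\cap S_2$ has variance at most $a/(Dn)$. By the triangle inequality,
\[
\sqrt{\Vtwo}\le\sqrt V+\sqrt{2s\,h(r_2)} .
\]
In the stated limit, $w_0$ and $w_1$ are of order $r_2$. So (\ref{eq:crude}), after complementing $S_1$ if needed, shows that $V/r_2$ stays bounded below. Since $s\,h(r_2)/r_2\to0$, we get $\Vtwo/V\to1$.

\subsection{Part (c)}

Code the bits as $\pm1$ and estimate their correlation $\kappa=4s-1$, which is near $0$. The one-sided factor is $1/(2\ln2)$. Storing the membership bits of $L$ random points has factor $1$, which gives the upper bound.

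For the lower bound, let $M(X)$ and $M'(Y)$ have $L$ bits each. In terms of $\kappa$, the variable of Lemma \ref{lem:fisher} is
\[
\Lambda=\frac1{1-\kappa^2}\sum_i\tilde u_i\nu_i,\qquad \tilde u_i=\E[X_i\mid Q_i],\qquad \nu_i=Y_i-\kappa X_i .
\]
Put $u_i=\E[X_i\mid M,X_{>i}]$ and $\lambda_i=\E u_i^2$. These do not depend on $\kappa$. Define $\Lambda',\nu_i',u_i',\lambda_i'$ by exchanging $(X,M)$ with $(Y,M')$ and keeping the same order of coordinates. For any function $T$ of $(M,M')$, both $\Lambda$ and $\Lambda'$ represent $d\E T/d\kappa$. Hence so does their average, whose variance we now bound.

By the chain rule and the convexity of $\psi$,
\begin{equation}\label{eq:budget}
L\ge H(M)=\sum_iI(X_i;M,X_{>i})\ge\sum_i\psi(\lambda_i).
\end{equation}
In particular $\sum\lambda_i=O(L)$. The series (\ref{eq:psi}) gives $I(Q_i;Y_i)\le\kappa^2I(Q_i;X_i)$. So (\ref{eq:tele}) yields $\sum I(Q_i;X_i)\le H(M)/(1-\kappa^2)$. By Pinsker's inequality,
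\[
\sum_i\E(\tilde u_i-u_i)^2\lesssim\sum_i\big[I(X_i;Q_i)-I(X_i;M,X_{>i})\big]\lesssim\kappa^2L .
\]
Since martingale differences are orthogonal, $\Lambda$ differs from $\sum u_i\nu_i$ by $O(|\kappa|\sqrt L)$ in root mean square. The same holds for $\Lambda'$.

Consider the cross term $\Gamma(\kappa)=\sum_{i,j}\E[u_i\nu_i\,u_j'\nu_j']$. Expand $u_i$ in the monomials $X^A=\prod_{l\in A}X_l$, and $u_j'$ in the monomials $Y^{A'}$. Then $\Gamma$ is a bilinear form in the coefficients, with the symmetric matrix $\E[X^A\nu_i\,Y^{A'}\nu_j']$. Multiplying over coordinates, the nonzero entries in row $(i,A)$ are as follows.
\begin{itemize}
\item If $i\in A$, there is only the diagonal entry $(1-\kappa^2)\kappa^{|A|-1}$.
\item If $i\notin A$, the diagonal entry is $-(1-\kappa^2)\kappa^{|A|+1}$. For each $j\in A$ there is also the entry $(1-\kappa^2)^2\kappa^{|A|-1}$, in column $(j,\,A\cup\{i\}\setminus\{j\})$.
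\end{itemize}
For $|\kappa|\le\frac12$, the difference between this matrix and its value at $0$ has absolute row sums $O(|\kappa|)$, and hence operator norm $O(|\kappa|)$. So $\Gamma(\kappa)=\Gamma(0)+O(|\kappa|L)$.

Now $\Gamma(0)=\sum_{i,j}\E[u_iX_j]\,\E[u_j'Y_i]$. The first factor vanishes for $j>i$, and the second for $i>j$. Thus $\Gamma(0)=\sum\lambda_i\lambda_i'$, and
\[
\E\Big(\frac{\Lambda+\Lambda'}2\Big)^2\le\frac14\sum_i\big(\lambda_i+\lambda_i^2+\lambda_i'+\lambda_i'^2\big)+O(|\kappa|L).
\]
The polynomial $\sum_{j=1}^6\lambda^{j-1}/(j(2j-1))-0.65(1+\lambda)$ decreases on $[0,1]$ and is positive at $1$. Hence $\psi(\lambda)\ge0.65(\lambda+\lambda^2)/(2\ln2)$. By (\ref{eq:budget}), the variance above is at most $(\ln2/0.65+O(|\kappa|))L$.

Finally, repeat Appendix \ref{app:lower} with $(\Lambda+\Lambda')/2$ in place of $\Lambda$. The reduction there pads each set separately, so it applies to two-sided schemes. The two-sided factor is therefore at least $0.65/\ln2=1.3/(2\ln2)$, as claimed.

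\end{document}
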